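\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{{\mathscr{C}}}
\newcommand{\Co}{{\mathscr{C}^{\mathrm{op}}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\OO}{{\mathcal{O}}}

\title[Categories on which every topology is rigid]{A characterization of the small categories on which every Grothendieck topology is rigid}
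\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck topologies, rigid topologies, torsion modules, Cauchy completeness, Fitting's lemma, perfect rings}

\begin{document}

\begin{abstract}
We characterize the small categories on which every Grothendieck topology is rigid, by an ordinal rank on morphisms, or equivalently by a socle condition on presheaves of modules. This removes the directedness hypothesis from a theorem of Di, Li and Liang, and the passage to slices from a theorem of Marqu\`es. We deduce that these categories satisfy Fitting's lemma and are Cauchy complete, which answers a question of Marqu\`es. We also show that the property need not pass to slices, even when all hom-sets are finite, although it does under the ascending chain condition on retracts. If each object has only countably many idempotents, the criterion reduces to an analogue of T-nilpotence; this reduction fails for a category of cardinality $\aleph_1$. Finally, we obtain characterizations of perfect rings and of Artin algebras of finite representation type.
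\end{abstract}

\maketitle

\section{Introduction}

The simplest Grothendieck topologies on a small category are the \emph{rigid} ones, in which every object is covered by objects having no proper covering sieve. For such a topology the Comparison Lemma \cite[C2.2]{Jo} identifies sheaves with presheaves on a full subcategory, so that sheaves of modules become ordinary representations. It is therefore natural to ask on which categories \emph{all} topologies are rigid. Following \cite{Mar}, we call them \emph{universally rigid}.

Finite Cauchy complete categories are universally rigid (\cite[IV.9]{AGV}, \cite[C2.2.21]{Jo}), and a poset is universally rigid exactly when it is artinian \cite{Lin}. Two recent theorems go further. Di, Li and Liang \cite[Theorem 1.4]{DLL} proved that for a \emph{directed} category $\C$, the opposite category $\Co$ is universally rigid if and only if $\C$ is a noetherian EI category. Marqu\`es \cite{Mar} characterized the Cauchy complete categories all of whose \emph{slices} are universally rigid; he calls them \emph{stably universally rigid}. Both papers leave the problem for arbitrary small categories open. The main purpose of this paper is to solve it.

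To state the answer we adopt the conventions of \cite{DLL}: representations of $\C$ are covariant, topologies live on $\Co$, and a sieve on $x$ is a left ideal of morphisms of $\C$ with domain $x$. A morphism $f: x \to y$ \emph{passes through} an object $z$ if it has a factorization $x \to z \to y$. A \emph{test} for $f$ is a morphism $u: z \to y$ such that $f$ passes through $z$; we stress that $u$ need not occur in any factorization of $f$. A morphism $g$ with domain $y$ \emph{breaks} $u$ if $gu$ is not a split monomorphism.

\begin{theorem}[Propositions \ref{necessary} and \ref{sufficient}] \label{main}
Let $\C$ be a small category and let $\OO$ be any functor from $\C$ to nonzero rings. The following statements are equivalent:
\begin{enumerate}
\item every Grothendieck topology on $\Co$ is rigid;
\item there is an ordinal-valued function $\rho$ on $\Mor(\C)$ such that each morphism $f$ has a test $u$ with $\rho(gf) < \rho(f)$ for all $g$ breaking $u$;
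\item for each object $x$ and each proper left ideal $S$ on $x$, some $f: x \to y$ outside $S$ has a test $u$ with $gf \in S$ for all $g$ breaking $u$;
\item for each nonzero $\OO$-module $V$, there are a morphism $u: z \to y$ with $V_z \neq 0$ and a nonzero $v \in V_y$ such that $g \cdot v = 0$ for all $g$ breaking $u$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (2) can be read as a winning strategy in a game. The idea of using a game comes from \cite{Mar}, whose game is the variant in which the test $u$ must satisfy $f = ub$ for some $b$; see Remark \ref{game}. The main difficulty is the implication $(1) \Rightarrow (2)$, since topologies on slices are no longer available. Statement (4) is an analogue of the condition that every nonzero module has a nonzero socle. The theorem of Di, Li and Liang is recovered in Corollary \ref{directed}.
\end{remark}

In a note added to the arXiv version of \cite{Mar}, Marqu\`es withdraws a proof that universally rigid categories are Cauchy complete and says that he does not know whether this holds. We prove a stronger statement, and use it to compare the two notions of rigidity.

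\begin{theorem}[Proposition \ref{fitting}, Corollary \ref{stable} and Theorem \ref{acc}] \label{structure}
Suppose that $\Co$ is universally rigid. Then:
\begin{enumerate}
\item every endomorphism $h$ has a power $h^n = ab$, $n \geqslant 1$, with $ba$ invertible; in particular, $\C$ is Cauchy complete;
\item $\Co$ is stably universally rigid if and only if $\C$ satisfies the descending chain condition on principal left ideals;
\item $\Co$ is stably universally rigid whenever $\C$ satisfies the ascending chain condition on retracts, for instance when $\C$ has finitely many objects.
\end{enumerate}
\end{theorem}

Under a countability hypothesis the ordinals can be dispensed with. Consider a sequence
\begin{equation} \label{sequence}
x_0 \xrightarrow{f_0} x_1 \xrightarrow{f_1} x_2 \xrightarrow{f_2} \cdots
\end{equation}
in $\C$, and write $f_{n,m}: x_n \to x_m$ for the composites, with $f_{n,n} = 1_{x_n}$. We say that the sequence is \emph{anchored} if for some $n$ there is a test $u$ for $f_{0,n}$ such that $f_{n,m}u$ is a split monomorphism for every $m \geqslant n$. For instance, if $\C$ has a zero object and some $f_{0,n}$ vanishes, then $0 \to x_n$ is such a test. Thus the notion is a non-additive relative of the T-nilpotence of Bass \cite{Bass}.

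\begin{theorem}[Lemma \ref{anchored} and Proposition \ref{countable}] \label{sequences}
Suppose that each object of $\C$ has only countably many idempotent endomorphisms. Then $\Co$ is universally rigid if and only if every sequence in $\C$ is anchored.
\end{theorem}

One might hope that universal rigidity always agrees with stable universal rigidity, or at least that Theorem \ref{sequences} needs no hypothesis. Both hopes are false.

\begin{theorem}[Propositions \ref{example one} and \ref{example two}] \label{examples}
\leavevmode
\begin{enumerate}
\item There is a category $\C$ with countably many objects and finite hom-sets such that $\Co$ is universally rigid but not stably universally rigid.
\item There is a category $\C$ with $\aleph_1$ morphisms in which every sequence is anchored, but such that $\Co$ is not universally rigid.
\end{enumerate}
\end{theorem}

For categories of modules, regarded as ordinary categories, universal rigidity turns out to be a familiar finiteness condition.

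\begin{theorem}[Propositions \ref{perfect} and \ref{finite type}] \label{applications}
Let $\C$ be a skeleton of the category of finitely generated projective left modules over a ring $R$ (resp., of finitely generated left modules over an Artin algebra $R$). Then $\Co$ is universally rigid if and only if $R$ is left perfect (resp., has finite representation type).
\end{theorem}

\begin{remark}
The first case parallels a theorem of Dlab \cite{Dlab}, who characterized perfect rings through their hereditary torsion theories. The topologies considered here are not linear: a sieve need not be closed under addition.
\end{remark}

Section 2 collects the background that we need. Theorem \ref{main} is proved in Section 3, and Theorems \ref{structure} and \ref{sequences} in Section 4. Section 5 contains the two counterexamples, and Section 6 the applications to rings and algebras. Morphisms are composed from right to left throughout.

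\section{Preliminaries}

Let $\C$ be a small category. General references for this section are \cite[C2]{Jo} and \cite[Sections 2 and 3]{DLL}.

\subsection{Grothendieck topologies}

A \emph{left ideal} on an object $x$ is a set $S$ of morphisms with domain $x$ such that $f \in S$ implies $gf \in S$. It is \emph{proper} if $1_x \notin S$, and \emph{principal} if it is generated by one morphism. For $f: x \to y$ put $f^{\ast}(S) = \{ g \mid gf \in S \}$, a left ideal on $y$. A \emph{Grothendieck topology} $J$ on $\Co$ specifies a set $J(x)$ of \emph{covering} left ideals on each object $x$, subject to three axioms:
\begin{itemize}
\item (maximality) $\C(x, -) \in J(x)$;
\item (stability) if $S \in J(x)$ and $f: x \to y$, then $f^{\ast}(S) \in J(y)$;
\item (transitivity) if $S \in J(x)$, and $T$ is a left ideal on $x$ with $f^{\ast}(T)$ covering for all $f \in S$, then $T \in J(x)$.
\end{itemize}
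Any left ideal containing a covering one is covering.

An object $z$ is \emph{$J$-irreducible} if $J(z) = \{ \C(z, -) \}$. The topology $J$ is \emph{rigid} if for each $x$, the morphisms with domain $x$ that pass through a $J$-irreducible object form a covering left ideal.

If $gf$ is a split monomorphism, then so is $f$. Hence the morphisms with domain $z$ that are not split monomorphisms form a left ideal $N_z$, and it is the largest proper left ideal on $z$. Consequently,
\begin{equation} \label{irreducible}
z \text{ is $J$-irreducible} \iff N_z \notin J(z).
\end{equation}
For $u: z \to y$, the morphisms breaking $u$ are precisely the members of $u^{\ast}(N_z)$.

\subsection{Torsion modules}

Let $\OO$ be a functor from $\C$ to rings. An \emph{$\OO$-module} is a functor $V$ from $\C$ to abelian groups with compatible $\OO_x$-module structures on its values $V_x$. We write $f \cdot v$ for $V_f(v)$. Given a topology $J$, an element $v \in V_x$ is \emph{$J$-torsion} if it is killed by all members of some $S \in J(x)$. By \cite[Section 3]{DLL}, the $J$-torsion elements form a submodule $\mathcal{T}_J(V)$, and $V/\mathcal{T}_J(V)$ has no nonzero $J$-torsion element. No sheaf condition on $\OO$ is needed for this.

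\subsection{Stable universal rigidity}

The slices of $\Co$ are the opposites of the coslices $x \backslash \C$. Thus $\Co$ is stably universally rigid if $(x \backslash \C)^{\op}$ is universally rigid for every $x$. Recall that $\C$ is \emph{Cauchy complete} if its idempotents split. In our conventions the main theorem of \cite{Mar} contains the following statement.

\begin{theorem}[Marqu\`es] \label{marques}
Let $\C$ be Cauchy complete. Then $\Co$ is stably universally rigid if and only if both of the following hold:
\begin{enumerate}
\item[(M1)] the principal left ideals on each object satisfy the descending chain condition;
\item[(M2)] if an endomorphism $h$ is not a split monomorphism, then $eh^n = h^n$ for some $n \geqslant 1$ and some idempotent $e$ other than the identity.
\end{enumerate}
\end{theorem}

This result will be used only for statements about stable universal rigidity.

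\section{A characterization of universal rigidity}

In this section we prove Theorem \ref{main}.

\subsection{Ranked morphisms}

Note that if $u$ is a test for $f$, then $hu$ is a test for $hf$. In particular, a sequence that is anchored at an index $n$ is anchored at every larger index.

\begin{definition}
By recursion on the ordinal $\alpha$, let $W_{\alpha}$ be the set of morphisms $f$ having a test $u$ such that $gf \in \bigcup_{\beta < \alpha} W_{\beta}$ for all $g$ breaking $u$. Let $W$ be the union of all $W_{\alpha}$. Its members are called \emph{ranked}.
\end{definition}

\begin{lemma} \label{ranked}
One has:
\begin{enumerate}
\item if $f \in W$, then $hf \in W$ for every $h$ composable with $f$;
\item if $f$ has a test $u$ such that $gf \in W$ for all $g$ breaking $u$, then $f \in W$;
\item if $1_x \in W$ for every object $x$, then statement (2) of Theorem \ref{main} holds.
\end{enumerate}
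\end{lemma}

\begin{proof}
(1): Let $u$ witness $f \in W_{\alpha}$. If $g$ breaks $hu$, then $gh$ breaks $u$. Hence $hu$ witnesses $hf \in W_{\alpha}$.

(2): The morphisms $g$ breaking $u$ form a set, so there is one ordinal $\alpha$ such that all the $gf$ lie in $\bigcup_{\beta < \alpha} W_{\beta}$.

(3): By (1) every morphism is ranked. Let $\rho(f)$ be the least $\alpha$ with $f \in W_{\alpha}$.
\end{proof}

\begin{remark} \label{game}
Consider the following game, whose positions are morphisms. In position $f$ the first player names a test $u$. The second player must choose some $g$ breaking $u$, and the new position is $gf$. The first player wins if the second is ever unable to move. From a ranked position the first player wins by lowering the rank at each turn. From an unranked position the second player can stay outside $W$ forever, by Lemma \ref{ranked}(2). So statement (2) of Theorem \ref{main} says that the first player wins from every position. Allowing only tests with $f = ub$ gives the dual of the ``game of split epi'' of \cite{Mar}.
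\end{remark}

\subsection{The necessary direction}

Throughout this subsection we assume that $\Co$ is universally rigid. We first attach a topology to each proper left ideal. It is a relative form of the dense topology, which is also the source of non-rigid topologies in \cite{Lin, Mar, DLL}.

\begin{lemma} \label{weak socle}
Let $S$ be a proper left ideal on $x$. There are morphisms $a: x \to z$ and $f: x \to y$, both outside $S$, and a morphism $u: z \to y$, such that $gf \in S$ for all $g$ breaking $u$.
\end{lemma}

\begin{proof}
For each object $z$, let $J(z)$ consist of the left ideals $T$ on $z$ with the following property:
\begin{center}
for all $f: x \to y$ outside $S$ and all $u: z \to y$, there is $g$ with $gf \notin S$ and $gu \in T$.
\end{center}
We check that $J$ is a topology. For maximality take $g = 1_y$. For stability, let $T \in J(z)$ and $h: z \to z'$. Given $f: x \to y$ outside $S$ and $u': z' \to y$, apply the property of $T$ to the pair $(f, u'h)$. We get $g$ with $gf \notin S$ and $gu' \in h^{\ast}(T)$, as required.

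For transitivity, let $T \in J(z)$ and let $T'$ be a left ideal on $z$ with $h^{\ast}(T')$ covering for all $h \in T$. Given $(f, u)$, choose $g: y \to y'$ with $gf \notin S$ and $gu \in T$. Apply the property of $(gu)^{\ast}(T') \in J(y')$ to the pair $(gf, 1_{y'})$. We get $g'$ with $g'gf \notin S$ and $g'gu \in T'$. Hence $T' \in J(z)$.

By assumption $J$ is rigid, so the morphisms passing through a $J$-irreducible object cover $x$. Since $1_x \notin S$, we may apply the defining property to the pair $(1_x, 1_x)$. Thus some morphism outside $S$ has the form $ca$, where $a: x \to z$ and $z$ is $J$-irreducible. Then $a \notin S$. By \eqref{irreducible} we have $N_z \notin J(z)$, and this says exactly that $f$ and $u$ as in the statement exist.
\end{proof}

The morphism $u$ of this lemma need not be a test for $f$, since $f$ need not pass through $z$. The next two results overcome this defect.

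\begin{lemma} \label{anchored}
Every sequence in $\C$ is anchored.
\end{lemma}

\begin{proof}
Given a sequence \eqref{sequence}, let $S$ be the set of morphisms $h$ with domain $x_0$ such that no $f_{0,n}$ has the form $ch$. This is a proper left ideal containing no $f_{0,m}$. Take $a$, $f$ and $u$ as in Lemma \ref{weak socle}. Since $a, f \notin S$, for $n$ large enough we can write $f_{0,n} = cf = c'a$. Then $f_{0,n}$ passes through $z$, so $cu: z \to x_n$ is a test for it. For $m \geqslant n$ we have $(f_{n,m}c)f = f_{0,m} \notin S$. Hence $f_{n,m}c$ does not break $u$; that is, $f_{n,m}(cu)$ is a split monomorphism.
\end{proof}

\begin{proposition} \label{necessary}
In Theorem \ref{main}, statement (1) implies statement (2).
\end{proposition}

\begin{proof}
We first prove the following claim.
\begin{quote}
$(\ast)$ If $p: x \to x'$ is unranked, then there is $a: x' \to z$ such that $ap$ is unranked and $p$ passes through no retract of $z$.
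\end{quote}
By Lemma \ref{ranked}(1), the set $S = \{ h \mid hp \in W \}$ is a left ideal on $x'$, and it is proper since $p \notin W$. Lemma \ref{weak socle} provides $a: x' \to z$, $f: x' \to y$ and $u: z \to y$ such that $ap \notin W$, $fp \notin W$, and $gfp \in W$ for all $g$ breaking $u$.

Suppose that $p$ passes through an object $z'$ admitting a split monomorphism $i: z' \to z$. Then $ui$ is a test for $fp$. Split monomorphisms are closed under composition, so any $g$ breaking $ui$ also breaks $u$, and hence satisfies $gfp \in W$. Lemma \ref{ranked}(2) now gives $fp \in W$, a contradiction. This proves $(\ast)$.

By Lemma \ref{ranked}(3) it remains to show that all identities are ranked. Suppose that $1_{x_0}$ is not. Applying $(\ast)$ successively to $p = f_{0,0}, f_{0,1}, \ldots$, we obtain a sequence \eqref{sequence} such that, for each $n$, the morphism $f_{0,n}$ is unranked and passes through no retract of $x_{n+1}$. By Lemma \ref{anchored}, some $f_{0,n}$ has a test $u: z \to x_n$ for which $f_nu$ is a split monomorphism. Then $f_{0,n}$ passes through the retract $z$ of $x_{n+1}$, contrary to the construction.
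\end{proof}

\subsection{The sufficient direction}

We now close the circle of implications.

\begin{proposition} \label{sufficient}
In Theorem \ref{main}, one has $(2) \Rightarrow (3) \Rightarrow (4) \Rightarrow (1)$.
\end{proposition}

\begin{proof}
$(2) \Rightarrow (3)$. Among the morphisms with domain $x$ lying outside $S$, choose $f$ with $\rho(f)$ least, and take the test supplied by (2).

$(3) \Rightarrow (4)$. Choose a nonzero $w \in V_x$ and apply (3) to the proper left ideal $\{ h \mid h \cdot w = 0 \}$. We obtain $f$ and a test $u: z \to y$ such that $v = f \cdot w$ is nonzero and is killed by every $g$ breaking $u$. Since $f$ passes through $z$ and $f \cdot w \neq 0$, we have $V_z \neq 0$.

$(4) \Rightarrow (1)$. Let $J$ be a topology, let $x$ be an object, and let $S$ be the left ideal on $x$ of morphisms passing through a $J$-irreducible object. Suppose that $S \notin J(x)$. Define an $\OO$-module $U$ by letting $U_y$ be the free $\OO_y$-module on the symbols $[f]$ with $f \in \C(x, y) \setminus S$, and setting
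\[
g \cdot (r[f]) = \OO_g(r)[gf],
\]
where $[gf] = 0$ if $gf \in S$. As all the rings $\OO_y$ are nonzero, the morphisms killing $[1_x]$ are exactly those in $S$. Hence $[1_x]$ is not $J$-torsion, and $V = U/\mathcal{T}_J(U)$ is nonzero. Moreover $V_z = 0$ for every $J$-irreducible $z$, because $\C(x, z) \subseteq S$.

Take $u: z \to y$ and $v \in V_y$ as in (4). Since $V_z \neq 0$, the object $z$ is not $J$-irreducible. So $N_z \in J(z)$ by \eqref{irreducible}, and $u^{\ast}(N_z) \in J(y)$ by stability. This covering left ideal kills $v \neq 0$, which is impossible since $V$ has no nonzero $J$-torsion element. Therefore $S \in J(x)$, and $J$ is rigid.
\end{proof}

\section{Idempotents, sequences and slices}

In this section we draw structural consequences from Theorem \ref{main}.

\subsection{Fitting's lemma}

We call $\C$ \emph{Dedekind finite} if any two endomorphisms $g, h$ of an object with $gh = 1$ are invertible. In this case, if a product of endomorphisms is invertible, then so is each factor.

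\begin{lemma} \label{dcc}
If $\Co$ is universally rigid, then $\C$ has no infinite sequence of non-invertible split epimorphisms. In particular, $\C$ is Dedekind finite.
\end{lemma}

\begin{proof}
Let $\mathcal{X}$ be the set of objects at which such a sequence starts, and suppose that it is nonempty. Take $\rho$ as in Theorem \ref{main}(2). Among all split epimorphisms $f: x \to y$ with $y \in \mathcal{X}$, choose one with $\rho(f)$ least, and let $u: z \to y$ be the test supplied by that statement. The identity of $y$ does not lower $\rho(f)$, so it does not break $u$. Thus $u$ has a retraction $r: y \to z$.

Write $f = ab$ with $a: z \to y$; then $a$ is a split epimorphism. Choose a non-invertible split epimorphism $q: y \to y'$ with $y' \in \mathcal{X}$, and put $g = qar$, again a split epimorphism. If $gu = qa$ were monic, then $a$ would be invertible, and hence so would $q$. Therefore $g$ breaks $u$, and $\rho(gf) < \rho(f)$. This contradicts the choice of $f$.

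For the last assertion, if $gh = 1$, consider the constant sequence $g, g, \ldots$.
\end{proof}

\begin{proposition} \label{fitting}
Suppose that $\C$ is Dedekind finite and that every sequence in $\C$ is anchored; this holds if $\Co$ is universally rigid. Then every endomorphism $h$ has a power $h^n = ab$, $n \geqslant 1$, with $ba$ invertible. Consequently, $\C$ is Cauchy complete and satisfies \textup{(M2)}.
\end{proposition}

\begin{proof}
Universal rigidity implies the hypotheses by Lemmas \ref{anchored} and \ref{dcc}. Let $h \in \C(x, x)$. Since the constant sequence $h, h, \ldots$ is anchored, there are $n \geqslant 1$, a factorization $h^n = ab$ through an object $z$, and $u: z \to x$ such that $h^m u$ is a split monomorphism for all $m \geqslant 0$. If $r$ is a retraction of $h^{2n}u$, then
\[
(ra)(ba)(bu) = 1_z.
\]
The three factors are endomorphisms of $z$, so $\theta = ba$ is invertible.

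If $h$ is idempotent, then $h = ab$ and $\theta^3 = bh^2a = bha = \theta^2$. So $\theta = 1_z$, and $h$ splits. For general $h$, the morphism $e = a\theta^{-1}b$ is an idempotent with $eh^n = h^n$. If $e = 1_x$, then $b$ is a split monomorphism. Since $a$ is one in any case, so are $h^n$ and $h$. This proves (M2).
\end{proof}

We now recover \cite[Theorem 1.4]{DLL}. A skeletal category is \emph{directed} if the relation $x \leqslant y$ given by $\C(x, y) \neq \varnothing$ is a partial order; it is \emph{noetherian} if this order has no infinite strictly ascending chain, and \emph{EI} if all endomorphisms are invertible.

\begin{corollary} \label{directed}
Suppose that every retract of an object of $\C$ is isomorphic to that object. Then $\Co$ is universally rigid if and only if $\C$ has no infinite sequence of non-invertible morphisms. For directed $\C$, this means that $\C$ is a noetherian EI category.
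\end{corollary}

\begin{proof}
Let $\Co$ be universally rigid. By the hypothesis and Lemma \ref{dcc}, all split monomorphisms are invertible. The test in Theorem \ref{main}(2) is not broken by the identity, so it is invertible, and it is therefore broken by every non-invertible $g$. Thus $\rho(gf) < \rho(f)$ for all such $g$, which excludes infinite sequences of non-invertible morphisms.

Conversely, if there are no such sequences, then there is an ordinal-valued function $d$ on objects with $d(y') < d(y)$ whenever there is a non-invertible $y \to y'$. For $f: x \to y$, take $\rho(f) = d(y)$ and the test $1_y$. The last sentence follows from the definitions.
\end{proof}

\subsection{A criterion by sequences}

Together with Lemma \ref{anchored}, the next result proves Theorem \ref{sequences}. The argument is the usual construction of a sequence meeting countably many requirements.

\begin{proposition} \label{countable}
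Suppose that each object has only countably many idempotent endomorphisms and that every sequence is anchored. Then $\Co$ is universally rigid.
\end{proposition}

\begin{proof}
If split monomorphisms $u, u'$ into $y$ have retractions $r, r'$ with $ur = u'r'$, then $u' = u(ru')$ and $ru'$ is invertible. Hence for each $y$ there are split monomorphisms $u_{y,k}$, $k \in \N$, such that every split monomorphism into $y$ is some $u_{y,k}$ precomposed with an isomorphism. Fix a surjection $m \mapsto (n(m), k(m))$ from $\N$ to $\N \times \N$ with $n(m) \leqslant m$.

Suppose that $\Co$ is not universally rigid. By Theorem \ref{main} and Lemma \ref{ranked}(3), some identity $1_{x_0}$ is unranked. We construct a sequence \eqref{sequence} with every $f_{0,m}$ unranked. Given $f_0, \ldots, f_{m-1}$, put $n = n(m)$ and $u = u_{x_n, k(m)}$. If $u$ is not a test for $f_{0,n}$, let $f_m$ be the identity. Otherwise $f_{n,m}u$ is a test for $f_{0,m}$, and Lemma \ref{ranked}(2) yields a morphism $f_m$ breaking it such that $f_m f_{0,m}$ is unranked.

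A test anchoring this sequence at an index $n$ would be a split monomorphism into $x_n$, so we could take it to be some $u_{x_n, k}$. But each such test is broken by some $f_{n,m+1}$. Thus the sequence is not anchored, a contradiction.
\end{proof}

\subsection{Comparison with stable universal rigidity}

Proposition \ref{fitting} shows that (M1) is the only obstruction to passing to slices.

\begin{corollary} \label{stable}
The category $\Co$ is stably universally rigid if and only if it is universally rigid and $\C$ satisfies \textup{(M1)}.
\end{corollary}

\begin{proof}
Left ideals on $x$ in $\C$ are the same as left ideals on the object $1_x$ of $x \backslash \C$. A morphism of $x \backslash \C$ is a split monomorphism exactly when it is one in $\C$, and a test in $x \backslash \C$ is a test in $\C$. Hence, by Theorem \ref{main}(3), stable universal rigidity implies universal rigidity. On either side of the asserted equivalence, Proposition \ref{fitting} therefore shows that $\C$ is Cauchy complete and satisfies (M2). Now apply Theorem \ref{marques}.
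\end{proof}

We say that $\C$ satisfies the \emph{ascending chain condition on retracts} if there is no infinite sequence of pairwise non-isomorphic objects, each a retract of the next. A sequence \eqref{sequence} is \emph{essentially constant} if there are indices $n_0 < n_1 < \cdots$ and factorizations
\begin{equation} \label{interleave}
f_{n_i, n_{i+1}} = a_i b_i, \qquad x_{n_i} \xrightarrow{b_i} z_i \xrightarrow{a_i} x_{n_{i+1}},
\end{equation}
such that every $c_i = b_{i+1}a_i: z_i \to z_{i+1}$ is invertible.

\begin{theorem} \label{acc}
The following statements are equivalent:
\begin{enumerate}
\item $\Co$ is universally rigid and $\C$ satisfies the ascending chain condition on retracts;
\item $\Co$ is stably universally rigid and $\C$ satisfies the same chain condition;
\item every sequence in $\C$ is essentially constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the fact that if a composite of split monomorphisms is invertible, then so is each factor. Indeed, the last factor is then a monic split epimorphism, and one continues by induction.

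$(2) \Rightarrow (1)$. This is contained in Corollary \ref{stable}.

$(1) \Rightarrow (3)$. In any sequence of split monomorphisms, all but finitely many are invertible. For otherwise, composing consecutive terms gives a sequence of non-invertible ones, and by Lemma \ref{dcc} its objects are pairwise non-isomorphic.

Now take any sequence \eqref{sequence}. Applying Lemma \ref{anchored} to its tails, we find indices $n_i$, factorizations \eqref{interleave}, and morphisms $u_i: z_i \to x_{n_{i+1}}$ such that $f_{n_{i+1}, m}u_i$ is a split monomorphism for all $m \geqslant n_{i+1}$. Put $v_i = b_{i+1}u_i: z_i \to z_{i+1}$. The identities
\[
a_{i+1}v_i = f_{n_{i+1}, n_{i+2}} u_i, \qquad a_{i+2}c_{i+1}v_i = f_{n_{i+1}, n_{i+3}} u_i
\]
show that $v_i$ and $c_{i+1}v_i$ are split monomorphisms. So $v_i$ is invertible for large $i$. It follows that $c_i$ is a split monomorphism for large $i$, and hence invertible for large $i$. Discarding finitely many indices proves (3).

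$(3) \Rightarrow (2)$. Consider first a sequence of split monomorphisms, with data \eqref{interleave}. Each $b_{i+1}$ is a split epimorphism since $c_i$ is invertible, and is monic since $a_{i+1}b_{i+1}$ is. So $b_{i+1}$ and $a_i$ are invertible, and hence so is $f_{n_1, n_2}$. Thus $\C$ has no infinite sequence of non-invertible split monomorphisms. In particular, $\C$ is Dedekind finite and satisfies the ascending chain condition on retracts.

For an arbitrary sequence with data \eqref{interleave}, we have $b_k f_{n_1, n_k} a_0 = c_{k-1} \cdots c_0$ for $k \geqslant 1$. Hence $f_{n_1, m}a_0$ is a split monomorphism for all $m \geqslant n_1$, and the test $a_0$ anchors the sequence. By Proposition \ref{fitting}, $\C$ is Cauchy complete and satisfies (M2).

Finally, a descending chain of principal left ideals has generators $g_m$ with $g_{m+1} = f_m g_m$ for some sequence $(f_m)$. For $m \geqslant n_1$ we have $g_m = (f_{n_1, m}a_0)(b_0 g_{n_0})$, so $g_m$ generates the same left ideal as $b_0 g_{n_0}$. This gives (M1), and Theorem \ref{marques} applies.
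\end{proof}

\section{Two counterexamples}

Both examples in Theorem \ref{examples} come from one construction by partial maps on strings. It resembles the polycyclic monoids of Nivat and Perrot \cite{NP}.

\subsection{The construction}

Fix nonempty sets $\Lambda$ and $A$, and a subset $A_{\lambda} \subseteq A$ for each $\lambda \in \Lambda$. Elements of $\Lambda$ are \emph{letters}. A \emph{mark} is a pair $\mu = (j, \alpha) \in \N \times A$, and $j$ is its \emph{level}. For $n \in \N$, let $X_n$ be the set of finite strings
\[
\mu_1 \cdots \mu_k \lambda_1 \cdots \lambda_l \qquad (k, l \geqslant 0)
\]
in which the $\lambda_s$ are letters and the $\mu_s$ are marks whose levels are less than $n$ and strictly decreasing. For each $n$, each mark $\mu$ of level $j < n$, and each letter $\lambda$, define partial maps as follows:
\begin{itemize}
\item $i_{\mu}: X_j \to X_n$ sends $\xi$ to $\mu\xi$;
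\item $p_{\mu}: X_n \to X_j$ sends $\mu\xi$ to $\xi$, and is undefined on strings not starting with $\mu$;
\item $t_{\lambda}: X_n \to X_{n+1}$ sends $\lambda\xi$ to $\xi$, fixes every string starting with a mark $(j', \alpha)$ such that $\alpha \in A_{\lambda}$, and is undefined on all other strings.
\end{itemize}
The index $n$ is suppressed from the notation. Let $\C$ have as objects the $X_n$ and the empty set. Its morphisms are the identities, the composites of the maps above, and the nowhere defined maps, written $0$. The empty set is a zero object.

For $\mu = (j, \alpha)$ and $t_{\lambda}: X_n \to X_{n+1}$, the definitions give
\begin{equation} \label{relations}
\begin{aligned}
p_{\mu} i_{\nu} &= 1 && \text{if } \mu = \nu, \\
t_{\lambda} i_{\mu} &= i_{\mu} && \text{if } \alpha \in A_{\lambda}, \\
p_{\mu} t_{\lambda} &= p_{\mu} && \text{if } \alpha \in A_{\lambda} \text{ and } j < n,
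\end{aligned}
\end{equation}
and in all other cases these composites are $0$. Each relation shortens a word in the generators. Therefore every nonzero morphism has a \emph{normal form}
\[
h = ITP,
\]
where $I$, $T$ and $P$ are possibly empty composites of maps $i_{\mu}$, $t_{\lambda}$ and $p_{\mu}$ respectively. Conversely, every such composite is nonzero: $P$ is onto, $t_{\lambda_l} \cdots t_{\lambda_1}$ is defined on $\lambda_1 \cdots \lambda_l$, and $I$ is defined everywhere.

A split monomorphism is defined everywhere, whereas $p_{\mu}$ and $t_{\lambda}$ are undefined on the empty string. In view of the first relation, \emph{the split monomorphisms with domain $X_n$ are exactly the composites $I$}. Every morphism with domain $\varnothing$ is a split monomorphism.

Let $ITP$ be a normal form in which $P$ has codomain $X_j$. Define its \emph{weight} to be $2j + 2$ if $T$ is empty and $2j + 1$ otherwise. For $h \neq 0$ let $\rho(h)$ be the least weight of a normal form of $h$, and put $\rho(0) = 0$.

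\begin{lemma} \label{weight}
Let $h = ITP$ be a normal form of least weight, where $P$ has codomain $X_j$, and let $g$ satisfy $\rho(gh) \geqslant \rho(h)$. Then $gI$ has a normal form $I'T'$. Moreover:
\begin{enumerate}
\item if $T$ is empty, then $I$ is a test for $h$, and $g$ does not break it;
\item if $T$ is nonempty, then $Ii_{(j, \alpha)}$ is a test for $h$ for every $\alpha \in A$, and $g$ does not break it provided that $\alpha \in A_{\lambda}$ for all letters $\lambda$ occurring in $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho(gh) > 0$ we have $gh \neq 0$, so $gI$ has a normal form $I'T'P'$. Suppose that $P'$ is nonempty. As $P'T \neq 0$, the third relation in \eqref{relations} shows that $P'T$ is a nonempty composite $P''$ of maps $p_{\mu}$. Its domain is $X_j$, so its codomain is $X_{j'}$ with $j' < j$. Then $gh = I'T'(P''P)$ has weight at most $2j < \rho(h)$, a contradiction. Thus $gI = I'T'$.

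In both cases $h$ passes through $X_j$. If $T$ is empty, then $I$ has domain $X_j$ and is a test. In this case $T'$ is empty too, since otherwise $gh = I'T'P$ would have weight $2j + 1 < \rho(h)$. So $gI = I'$ is a split monomorphism.

If $T$ is nonempty, then $I$ has domain $X_l$ with $l > j$, so $Ii_{(j, \alpha)}$ is defined and is a test. Under the stated condition on $\alpha$, the second relation gives $gIi_{(j, \alpha)} = I'i_{(j, \alpha)}$, a split monomorphism.
\end{proof}

\subsection{Universal rigidity does not pass to slices}

In the first example the maps $t_{\lambda}$ preserve all marks.

\begin{proposition} \label{example one}
Let $\Lambda = \{ \lambda \}$ and let $A = A_{\lambda}$ be a singleton. Then $\C$ has finite hom-sets, and $\Co$ is universally rigid but not stably universally rigid.
\end{proposition}

\begin{proof}
In a normal form $X_n \to X_j \to X_l \to X_m$ one has $j \leqslant l \leqslant m$. There are finitely many choices for $P$ and $I$ and one for $T$, so the hom-sets are finite.

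We verify Theorem \ref{main}(2) for the function $\rho$ above. A zero morphism into $y$ has the test $\varnothing \to y$, which cannot be broken. For $h \neq 0$, Lemma \ref{weight} gives a test that is not broken by any $g$ with $\rho(gh) \geqslant \rho(h)$. Thus $\Co$ is universally rigid.

The $m$-fold composite $t_{\lambda}^m: X_0 \to X_m$ is defined exactly on the strings of length at least $m$. So it does not have the form $g t_{\lambda}^{m+1}$. The principal left ideals generated by the $t_{\lambda}^m$ therefore descend strictly, and (M1) fails. Corollary \ref{stable} finishes the proof.
\end{proof}

\subsection{Sequences do not suffice in general}

In the second example each mark can be removed by a suitable letter, but countably many letters cannot remove all marks of a given level.

\begin{proposition} \label{example two}
Let $\Lambda = A = \omega_1$ and $A_{\lambda} = \{ \alpha \in \omega_1 \mid \alpha > \lambda \}$. Then $\C$ has $\aleph_1$ morphisms and every sequence in $\C$ is anchored, but $\Co$ is not universally rigid.
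\end{proposition}

\begin{proof}
The count of morphisms is clear. Given a sequence \eqref{sequence}, choose $n$ with $\rho(f_{0,n})$ least. If $f_{0,n} = 0$, then $\varnothing \to x_n$ anchors the sequence. Otherwise let $f_{0,n} = ITP$ be a normal form of least weight. Lemma \ref{weight} applies to $g = f_{n,m}$ for each $m \geqslant n$, and gives $f_{n,m}I = I_m T_m$. If $T$ is empty, then $I$ anchors the sequence. If not, choose $\alpha < \omega_1$ greater than the countably many letters occurring in the $T_m$. Then $Ii_{(j, \alpha)}$ anchors the sequence.

We show that Theorem \ref{main}(3) fails for the proper left ideal of zero morphisms on $X_0$. Suppose that $f: X_0 \to y$ is nonzero and has a test $u: z \to y$ with $gf = 0$ for all $g$ breaking $u$. Then $z \neq \varnothing$, since $f$ passes through $z$. No $p_{\mu}$ has domain $X_0$, so $f = IT$. Let $r$ be a retraction of $I$. For every letter $\lambda$ we have $(t_{\lambda}r)f = t_{\lambda}T \neq 0$, and hence $t_{\lambda}ru$ is a split monomorphism.

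In particular $ru$ is a split monomorphism, so it is a composite of maps $i_{\mu}$. This composite is nonempty, because $t_{\lambda}$ is not a split monomorphism. Write $ru = i_{(j, \alpha)}I''$ and take $\lambda = \alpha$. Since $\alpha \notin A_{\alpha}$, we get $t_{\alpha}ru = 0$. This is not a split monomorphism, a contradiction.
\end{proof}

\section{Applications}

We end by applying our results to additive categories. Left ideals and topologies keep their non-additive meaning.

\begin{lemma} \label{additive}
Let $\C$ be a small additive category with $\Co$ universally rigid. Then:
\begin{enumerate}
\item every object is a finite direct sum of objects with local endomorphism rings;
\item for every sequence \eqref{sequence} of non-isomorphisms between indecomposable objects, some $f_{0,n}$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{fitting} idempotents split, so retracts are direct summands. An object that is not a finite direct sum of indecomposables has a proper summand with the same property. This would give an infinite sequence of non-invertible split epimorphisms, contrary to Lemma \ref{dcc}. For an endomorphism $h$ of an indecomposable object, write $h^n = ab$ as in Proposition \ref{fitting}. The split monomorphism $a$ either has zero domain or is invertible. So $h$ is nilpotent or invertible, and (1) follows.

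For (2), let $u: z \to x_n$ anchor the sequence. If $z \neq 0$, then the split monomorphisms $u$ and $f_nu$ are both invertible, and hence so is $f_n$. Thus $z = 0$ and $f_{0,n} = 0$.
\end{proof}

\subsection{Perfect rings}

A ring $R$ is \emph{left perfect} if $R/\rad R$ is semisimple and every sequence $a_0, a_1, \ldots$ in $\rad R$ satisfies $a_0 a_1 \cdots a_n = 0$ for some $n$. Over such a ring, finitely generated right modules have projective covers \cite{Bass}, and every right module satisfies the descending chain condition on finitely generated submodules \cite{Bass, Bj}.

\begin{proposition} \label{perfect}
Let $\C$ be a skeleton of the category of finitely generated projective left $R$-modules. Then $\Co$ is universally rigid if and only if $R$ is left perfect.
\end{proposition}

\begin{proof}
Let $\Co$ be universally rigid. By Lemma \ref{additive}(1) the ring $R$ is semiperfect, so $R/\rad R$ is semisimple. Given $a_n \in \rad R$, let $f_n: R \to R$ be right multiplication by $a_n$, and let $u: z \to R$ anchor this sequence at $n$. If $r$ is a retraction of $f_nu$, then $z = rf_nu(z) \subseteq r(\rad R) \subseteq (\rad R)z$. By Nakayama's lemma $z = 0$. Hence $f_{0,n} = 0$, which means $a_0 \cdots a_{n-1} = 0$.

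Conversely, let $R$ be left perfect. We verify Theorem \ref{main}(3) using the duality $(-)^{\vee} = \Hom_R(-, R)$. For $f: P \to Q$ in $\C$, let $M(f) \subseteq P^{\vee}$ be the image of $f^{\vee}$, a finitely generated right module. By projectivity, $f'$ lies in the left ideal generated by $f$ if and only if $M(f') \subseteq M(f)$.

Given a proper left ideal $S$ on $P$, choose $f: P \to Q$ outside $S$ with $M(f)$ minimal. Replacing $f$ by another generator of the same left ideal, we may assume that $f^{\vee}: Q^{\vee} \to M(f)$ is a projective cover. If $gf \notin S$, then $M(gf) = M(f)$ by minimality. So $g^{\vee}$ is surjective and hence split, and $g$ is a split monomorphism. Thus $gf \in S$ for all $g$ breaking the test $1_Q$.
\end{proof}

\subsection{Artin algebras}

We use the following theorem of Auslander \cite{Aus}: an Artin algebra has finite representation type if every infinite sequence $M_0 \to M_1 \to \cdots$ of non-isomorphisms between finitely generated indecomposable modules has a zero composite $M_0 \to M_n$.

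\begin{proposition} \label{finite type}
Let $\C$ be a skeleton of the category of finitely generated left modules over an Artin algebra $R$. Then $\Co$ is universally rigid if and only if $R$ has finite representation type.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{additive}(2) and Auslander's theorem. Conversely, let $M$ be the direct sum of the finitely many indecomposable modules. Then $\Hom_R(M, -)$ identifies $\C$ with the category of finitely generated projective left modules over $\End_R(M)^{\op}$. This ring is artinian, hence left perfect, and Proposition \ref{perfect} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 1}, Lecture Notes in Math. 269, Springer, 1972.

\bibitem{Aus} M. Auslander, \emph{Large modules over Artin algebras}, in: Algebra, Topology, and Category Theory, Academic Press, New York, 1976.

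\bibitem{Bass} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Rings satisfying a minimum condition on principal ideals}, J. Reine Angew. Math. 236 (1969), 112--119.

\bibitem{DLL} Z. Di, L. Li and L. Liang, \emph{A torsion theoretic interpretation for sheaves of modules and Grothendieck topologies on directed categories}, arXiv:2506.08685.

\bibitem{Dlab} V. Dlab, \emph{A characterization of perfect rings}, Pacific J. Math. 33 (1970), 79--88.

\bibitem{Jo} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{Lin} B. Lindenhovius, \emph{Grothendieck topologies on a poset}, arXiv:1405.4408.

\bibitem{Mar} J. Marqu\`es, \emph{A criterion for categories on which every Grothendieck topology is rigid}, arXiv:2407.18417 (journal version 2025).

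\bibitem{NP} M. Nivat and J.-F. Perrot, \emph{Une g\'en\'eralisation du mono\"ide bicyclique}, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 824--827.

\end{thebibliography}

\end{document}
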